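\documentclass[reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\T}{\mathbb T^d}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bx}{\mathbf x}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}

\title[Smooth fluctuating mean curvature flow]{Smooth Solutions of Mean Curvature Flow with Thermal Fluctuations of Arbitrary Intensity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kawasaki--Ohta equation describes a graph that relaxes by surface tension while being shaken by thermal noise. For spatially regularized noise and data in $H^1(\T)$, Wu and Zhang constructed energy martingale solutions, assuming the noise to be small when $d\ge3$. We remove this assumption in every dimension. Our solutions are also probabilistically strong and smooth in space at all positive times. For continuous $H^1$ data they are pathwise unique among classical solutions and obey a comparison principle. The proof has two main ingredients. The first is a family of convex gradient energies that is coercive at every noise intensity. The second is an oscillation estimate for the gradient, obtained by doubling the space variable and summing energy inequalities over many exponents.
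\end{abstract}

\maketitle

\section{Introduction}

At positive temperature, the boundary between two phases moves by mean curvature and fluctuates at the same time. When the boundary is the graph of a periodic function $u$, the model of Kawasaki and Ohta \cite{KO,KK}, with a spatial cutoff in the noise, is
\begin{equation}\label{strat}
 du=H(\nabla u)\,\nabla\cdot\Big(\frac{\nabla u}{H(\nabla u)}\Big)dt
 +\sqrt\varepsilon\,H(\nabla u)^{1/2}\circ dW_K,
 \qquad H(p):=(1+|p|^2)^{1/2}.
\end{equation}
We consider it on $\T=\R^d/\mathbb Z^d$ with $d\ge2$.

Two features make \eqref{strat} hard to analyze. Its ellipticity degenerates at large slopes. Moreover, the noise depends nonlinearly on $\nabla u$, so under parabolic scaling it is as strong as the diffusion. Wu and Zhang \cite{WZ} proved that solutions exist in a sense that is weak both analytically and probabilistically. For $d\ge3$ their result requires small noise, and it does not address smoothness or uniqueness. In this paper we construct global solutions, smooth for positive times, for noise of any size.

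\subsection{Main results}

The noise is that of \cite{WZ}. Let $\beta=(\beta^1,\dots,\beta^K)$ be a Brownian motion on a stochastic basis $(\Omega,\mathcal F,(\mathcal F_t)_{t\ge0},\P)$ satisfying the usual conditions, and let
\[
 W_K=\sum_{k=1}^Kf_k\beta^k,\qquad f_k\in C^\infty(\T),\qquad
 \sum_{k=1}^Kf_k^2\equiv\Lambda_K,\qquad \lambda:=\frac{\varepsilon\Lambda_K}{8}.
\]
We write $\kappa(u)=\nabla\cdot(\nabla u/H(\nabla u))$ for the mean curvature and $\mathcal A(u)=\int_{\T}H(\nabla u)\,dx$ for the area. Energy martingale solutions and regular solutions are defined in Section~\ref{s:ito}. The latter are $C^2$ in space for $t>0$.

\begin{theorem}\label{main}
Let $d\ge2$, $\lambda\ge0$ and $T<\infty$ be arbitrary. Let $u_0$ be $\mathcal F_0$-measurable with $\mathsf E:=1+\E\|u_0\|_{H^1(\T)}^2<\infty$. On the given stochastic basis there is a regular solution $u$ of \eqref{strat} with $u(0)=u_0$ and the following properties.
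\begin{enumerate}
\item[(i)] It is an energy martingale solution. With $H=H(\nabla u)$ and $C_T$ independent of $u_0$,
\begin{align}
 \E\sup_{0\le t\le T}\mathcal A(u(t))^2
 +\E\Big(\int_0^T\!\!\int_{\T}H\kappa(u)^2\,dx\,dt\Big)^2&\le C_T\mathsf E,\label{area}\\
 \sup_{0\le t\le T}\E\|\nabla u(t)\|_{L^2}^2
 +\E\int_0^T\!\!\int_{\T}\Big(\frac{|D^2u|^2}{H^2}+H^2\kappa(u)^2\Big)dx\,dt&\le C_T\mathsf E.\label{dir}
\end{align}
\item[(ii)] Almost surely, $u\in C((0,T];H^s(\T))$ for every $s$.
\item[(iii)] If $u_0$ is almost surely continuous, then $u$ is almost surely continuous on $[0,T]\times\T$, and it is the only regular solution with this property and initial value $u_0$. Any two such solutions $u,v$, with data $u_0,v_0$, satisfy almost surely
\[
 \max_{[0,T]\times\T}(u-v)\le\max_{\T}(u_0-v_0).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Part (i) contains \cite[Theorem~1.1]{WZ} and removes its hypothesis $\lambda<(d+1)/(2(d-1))$ for $d\ge3$. We may take the filtration generated by $u_0$ and $\beta$, so the solution is probabilistically strong. This fact and parts (ii) and (iii) go beyond \cite{WZ} also for $d=2$ and for small noise. We do not prove uniqueness for discontinuous data, nor that every energy martingale solution is regular.
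\end{remark}

\subsection{Background of the model and the thermal noise}

The normal velocity of a graph is $\partial_tu/H$, and its surface element is $H\,dx$. A forcing that is white with respect to surface measure therefore enters the height equation with amplitude $H\cdot H^{-1/2}=H^{1/2}$. A spatially constant normal forcing, as in \cite{HRR,DHR}, has amplitude $H$ instead. See \cite{KK} and \cite[Section~1.2]{WZ} for the derivation.

\subsection{Key ideas and technical comments}

The smallness condition in \cite{WZ} comes from the estimate for $\int|\nabla u|^2$. The It\^o correction can outweigh the dissipation only where $H(\nabla u)<\lambda$. We therefore use energies $\int\Phi_q(\nabla u)$ with
\[
 D\Phi_q(p)=e^{-d\lambda^2/H(p)^2}H(p)^{q-2}p,\qquad q\ge1.
\]
The exponential factor adds radial convexity at moderate slopes and does not change the growth at infinity. After subtracting a suitable null Lagrangian, the dissipation is pointwise coercive for every $\lambda$. The cases $q=1,2$ give \eqref{area} and \eqref{dir}. Iteration in $q$ bounds $\nabla u$ at positive times.

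The next step is a modulus of continuity for $p=\nabla u$. Its components solve an equation with transport noise whose coefficient is a function of $p$ itself. That coefficient is known only to be bounded, so it does not generate a usable stochastic flow. We study $Z=p_i(x)-p_i(y)$ instead. After multiplication by a weight, the powers $Z_+^j$ obey energy inequalities with constants independent of $j$. Summing them with coefficients $1/j$ gives a logarithmic estimate. By antisymmetry, $Z_+$ vanishes on half of each centered ball at every time. These two facts force a high moment of $Z$ to drop by an arbitrarily large factor from one dyadic scale to the next.

Small oscillation then closes the estimates in every $H^s$. Finally, we approximate $H^1$ data by monotone families. The comparison principle makes the approximate solutions converge on the original probability space.

\subsection{Comments on the literature}

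\textbf{Stochastic mean curvature flow.}
The closest work is \cite{WZ}, from which we take the setting, the notion of energy solution and the use of weighted Newton identities. For spatially constant normal noise, weak solutions were built in \cite{HRR} for $d=2$. Dabrock, Hofmanov\'a and R\"oger \cite{DHR} obtained Lipschitz martingale solutions in all dimensions and left their uniqueness open. The idea of estimating convex functionals of the gradient appears there. For $d=1$ the slope solves a scalar conservative equation, treated in \cite{DGe,FG}. Xu and Zhou \cite{XZ} construct curvature flows with space-dependent noise in higher dimensions, locally in time.

\textbf{Regularity for stochastic parabolic equations.}
Moser iteration for SPDEs is developed in \cite{DG1}, and a weak Harnack inequality with pointwise almost sure continuity in \cite{DG2}. H\"older estimates are proved in \cite{HWW} without transport noise, and in \cite{ASV} for spatially smooth transport noise. Neither result covers the equation for $\nabla u$.

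\textbf{Deterministic methods.}
Several of our devices are classical. Gradient bounds by iteration on the graph go back to Ladyzhenskaya and Ural'tseva \cite{LU}. Absorbing quadratic Hessian terms by a convex function of the gradient is also their idea \cite{LSU}. The logarithmic estimate is modelled on Moser's \cite{Mo}, and doubling the space variable to estimate a modulus of continuity goes back to Kruzhkov \cite{Kr}.

\subsection{Structure of the paper}

Section~\ref{s:ito} fixes the It\^o equation and the notions of solution. Section~\ref{s:geo} proves the coercivity of the modified energies. Section~\ref{s:smooth} constructs global solutions from smooth data, with bounds that depend only on $\mathsf E$. Section~\ref{s:rough} proves the comparison principle and Theorem~\ref{main}.

\section{The It\^o formulation and solution concept}\label{s:ito}

Constants $c,C>0$ may depend on $d$, $T$ and the noise, and further dependence is indicated. Spatial integrals without a domain are over $\T$. The noise index $k$ is summed when repeated. We write $\nabla^j$ for the tensor of all spatial derivatives of order $j$.

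Put $g_k=\sqrt\varepsilon f_k$, so that $g_kg_k=8\lambda$ and $g_k\nabla g_k=0$. Set
\[
 G=H^{1/2},\qquad a(p)=I-\frac{p\otimes p}{H(p)^2},\qquad
 A=a+4\lambda\,DG\otimes DG=a+\lambda\frac{p\otimes p}{H^3}.
\]
Then $a(\nabla u):D^2u=H\kappa(u)$. The Stratonovich correction in \eqref{strat} is $\frac12g_kDG\cdot\nabla(g_kG)=4\lambda\,DG\cdot D^2u\,DG$, with $G$ and $DG$ evaluated at $\nabla u$. Thus the It\^o form of \eqref{strat} is
\begin{equation}\label{ito}
 du=A(\nabla u):D^2u\,dt+g_kG(\nabla u)\,d\beta^k .
\end{equation}
For spatially smooth solutions the two forms are equivalent at each point. With $\xi_k:=g_kDG(\nabla u)$ we have
\begin{equation}\label{parab}
 A-\tfrac12\xi_k\otimes\xi_k=a\ge H^{-2}I.
\end{equation}
For a sufficiently smooth solution, the components of $p=\nabla u$ satisfy
\begin{equation}\label{peq}
 dp_l=\big[A(p):D^2p_l+\mathbf v\cdot\nabla p_l\big]dt
 +\big[\xi_k\cdot\nabla p_l+G(p)\partial_lg_k\big]d\beta^k,
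 \qquad \mathbf v_n:=\partial_{p_n}A(p):D^2u.
\end{equation}

\begin{definition}[{\cite[Definition~2.1]{WZ}}]\label{d:energy}
An \emph{energy martingale solution} is an adapted process, on some stochastic basis, with continuous paths in $H^{-3-d/2}$ and the following properties. The fields $u$ and $\nabla u/H$ belong to $L^2(\Omega\times(0,T);H^1)$. The fields $H^{1/2}\kappa(u)$ and $D^2u/H:=(I+\nabla u\otimes\nabla u)\nabla(\nabla u/H)$ belong to $L^2(\Omega\times(0,T)\times\T)$. Equation \eqref{ito} holds against smooth test functions, with drift $H\kappa(u)+\lambda\frac{\nabla u}H\cdot\frac{D^2u}H\frac{\nabla u}H$.
\end{definition}

For $C^2$ functions these expressions have their classical values.

\begin{definition}
A \emph{regular solution} is an adapted process with paths in $C([0,T];L^2)\cap C((0,T];C^2)$ that satisfies \eqref{ito} in $L^2$ on $[t_0,T]$ for every $t_0>0$.
\end{definition}

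We use the following form of Lenglart's domination inequality \cite{Le}. In it, a local martingale may be defined only up to the lifetime $\zeta$ of a local solution, in which case $\tau\le\zeta$. All quantities are set to zero on $\{\tau\le t_0\}$.

\begin{lemma}\label{dom}
Let $\tau$ be a stopping time. Suppose that $dY+\mathsf d\,dt\le\mathsf f\,dt+dM$ on $[t_0,\tau)$, where $Y\ge0$ is continuous and adapted, $\mathsf d,\mathsf f\ge0$ are progressive, and $M$ is a continuous local martingale. Then, for $t\ge t_0$,
\[
 \E\Big[Y_t\one_{t<\tau}+\int_{t_0}^{t\wedge\tau}\mathsf d\,\Big|\,\mathcal F_{t_0}\Big]
 \le Y_{t_0}+\E\Big[\int_{t_0}^{t\wedge\tau}\mathsf f\,\Big|\,\mathcal F_{t_0}\Big].
\]
Moreover, $Y^*=\sup_{t_0\le t<\tau}(Y_t+\int_{t_0}^t\mathsf d)$ and $F^*=Y_{t_0}+\int_{t_0}^\tau\mathsf f$ satisfy, for $x,y>0$,
\[
 \P(Y^*>x)\le\E F^*/x,\qquad \P(Y^*>x,\ F^*\le y)\le y/x.
\]
\end{lemma}

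\begin{proof}
The first bound follows by localization and Fatou's lemma. For the second, stop when $Y+\int\mathsf d$ reaches $x$ and apply Markov's inequality. For the third, work on $\{Y_{t_0}\le y\}$ and stop in addition when $Y_{t_0}+\int\mathsf f$ exceeds $y$.
\end{proof}

\section{Geometric identities and spatial energy estimates}\label{s:geo}

In this section $u\in C^3(\T)$ is deterministic. Write $p=\nabla u=re$ with $r=|p|$ and $|e|=1$, choosing $e$ arbitrarily where $p=0$. With $\Pi=I-e\otimes e$ and $X=D^2u$, put
\[
 B=\Pi X\Pi,\quad b=\operatorname{tr}B,\quad w=\Pi Xe,\quad z=e\cdot Xe,
 \qquad h=H^{-2},\quad\sigma=\lambda r^2H^{-3}.
\]
Let $B^\circ=B-b\Pi/(d-1)$ be the trace-free part of $B$. Then
\[
 |X|^2=|B|^2+2|w|^2+z^2,\qquad H\kappa=b+hz,\qquad A:X=b+(h+\sigma)z.
\]

\subsection{Modified energies and a Newton identity}

For $q\ge1$ define
\[
 \chi(y)=e^{-d\lambda^2/y^2},\qquad
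 \Phi_q(p)=1+\int_1^{H(p)}\chi(y)y^{q-1}\,dy.
\]
Then $cH^q/q\le\Phi_q\le H^q$, $D\Phi_q=\alpha p$ and $D^2\Phi_q=\alpha\Pi+\gamma\,e\otimes e$. Here, with primes denoting derivatives in $r$,
\[
 \alpha=\chi(H)H^{q-2},\qquad
 \gamma=\alpha+r\alpha'=\alpha\Big[1+\frac{r^2}{H^2}\Big(q-2+\frac{2d\lambda^2}{H^2}\Big)\Big].
\]
In particular, with constants independent of $q$,
\begin{equation}\label{ag}
 cH^{q-2}\le\alpha\le\gamma\le CqH^{q-2}\quad(q\ge2),\qquad
 \alpha\asymp H^{-1},\ \ \gamma\asymp H^{-3}\quad(q=1).
\end{equation}
Set $\Gamma=\gamma+\alpha(h+\sigma)$ and $\mu(r)=\int_0^1y\,\Gamma(yr)\,dy$. Then $\mu$ is a positive smooth function of $p$, and $2\mu+r\mu'=\Gamma$. Define
\[
 \mathcal D_q=(\alpha-\mu)b^2+\mu|B|^2+(\gamma+\alpha h)|w|^2+\gamma hz^2 .
\]

\begin{lemma}\label{newton}
For every $q\ge1$,
\[
 \int\Big(\dv\big(D\Phi_q(\nabla u)\big)\,A:X-4\lambda\,D^2\Phi_q[X\,DG,X\,DG]\Big)dx=\int\mathcal D_q\,dx.
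\]
\end{lemma}

\begin{proof}
We have $\dv(D\Phi_q(\nabla u))=\alpha b+\gamma z$, $Xe=w+ze$ and $4\lambda|DG|^2=\sigma$. So the integrand on the left is
\[
 (\alpha b+\gamma z)(b+(h+\sigma)z)-\sigma(\alpha|w|^2+\gamma z^2)
 =\alpha b^2+\gamma hz^2+\Gamma bz-\sigma\alpha|w|^2 .
\]
The matrix $(\Delta u)I-X$ is divergence free. Hence, as in \cite[Proposition~3.4]{WZ},
\[
 \dv\big[\mu\,((\Delta u)I-X)p\big]=\mu(b^2-|B|^2)+(2\mu+r\mu')(bz-|w|^2).
\]
This has zero integral. Subtracting it from the previous display leaves $\mathcal D_q$.
\end{proof}

\subsection{Coercivity at every noise intensity}

\begin{proposition}\label{coer}
For all $\lambda\ge0$, and with $c$ independent of $q$,
\begin{align}
 \mathcal D_q&\ge cH^{q-2}(b^2+|w|^2+hz^2)\qquad(q\ge2),\label{cq}\\
 \mathcal D_2&\ge c\,(H^{-2}|X|^2+H^2\kappa^2),\label{c2}\\
 \mathcal D_1&\ge c\,(H^{-1}b^2+H^{-5}z^2)\ge\tfrac c2H\kappa^2.\label{c1}
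\end{align}
\end{proposition}

\begin{proof}
We have $(r^2\mu)'=r\Gamma$ and $(r^2\alpha)'=r(\alpha+\gamma)$. Also $H(\lambda-H)\le\lambda^2/4$ and $\chi(H)'=2d\lambda^2r\chi(H)H^{-4}$. Therefore
\[
 \big(r^2(\mu-\alpha)\big)'=r\alpha(h+\sigma-1)=r^3\alpha\frac{\lambda-H}{H^3}
 \le\frac{\lambda^2r^3\alpha}{4H^4}
 =\frac{r^2H^{q-2}\chi(H)'}{8d}\le\frac{(r^2\alpha)'}{8d}.
\]
The last step uses that $r^2H^{q-2}$ increases with $r$. Integration gives $\mu\le(1+\frac1{8d})\alpha$. Since $|B|^2=|B^\circ|^2+b^2/(d-1)$ and
\[
 \alpha-\frac{d-2}{d-1}\mu\ge\Big(\frac1{d-1}-\frac1{8d}\Big)\alpha\ge\frac\alpha{2d},
\]
we obtain
\[
 \mathcal D_q\ge\frac\alpha{2d}b^2+\mu|B^\circ|^2+\gamma(|w|^2+hz^2).
\]
With \eqref{ag} this proves \eqref{cq} and \eqref{c1}. For $q=2$ we have $\Gamma\ge c$, hence $\mu\ge c/2$, and \eqref{c2} follows.
\end{proof}

The dissipation also yields a gain of integrability. Put $\vartheta=1+1/d$.

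\begin{lemma}\label{sob}
For $q\ge2$,
\[
 \int H^{1+\vartheta(q-1)}\,dx\le Cq^2\Big(\int H^q\,dx\Big)^{1/d}\int(\mathcal D_q+H^q)\,dx .
\]
\end{lemma}

\begin{proof}
The Michael--Simon inequality \cite{MS} states that, on a $C^2$ hypersurface $\Sigma\subset\R^{d+1}$,
\[
 \|\psi\|_{L^{d/(d-1)}(\Sigma)}\le C_d\int_\Sigma(|\nabla_\Sigma\psi|+|\kappa|\psi)\,dS,
 \qquad 0\le\psi\in C_c^1(\Sigma).
\]
Let $f=H^{(q-1)/2}$. We apply the inequality on the graph of $u$ over $\R^d$, taking for $\psi$ the product of $f^2$ and a fixed cutoff in $x$ that equals one on $[0,1]^d$. By periodicity and H\"older's inequality, with integrals over one period,
\[
 \int f^{2\vartheta}dS\le\Big(\int f^2dS\Big)^{1/d}\|f^2\|_{L^{d/(d-1)}(dS)}
 \le C\Big(\int f^2dS\Big)^{1/d}\int(|\nabla_\Sigma f|^2+\kappa^2f^2+f^2)\,dS .
\]
Here $dS=H\,dx$ and $|\nabla_\Sigma f|^2=a\nabla f\cdot\nabla f$. Since $\nabla H=(r/H)(w+ze)$,
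\[
 H(|\nabla_\Sigma f|^2+\kappa^2f^2)\le q^2H^{q-2}\big(|w|^2+hz^2+(b+hz)^2\big)\le Cq^2\mathcal D_q .\qedhere
\]
\end{proof}

\section{Construction of smooth solutions}\label{s:smooth}

We state the result of this section first.

\begin{theorem}\label{smooth}
Let $u_0$ be as in Theorem~\ref{main} and almost surely smooth. Then \eqref{ito} has a solution with $u(0)=u_0$ and paths in $C([0,\infty);H^s)$ for every $s$. It satisfies \eqref{area} and \eqref{dir}. For each $\delta>0$ and $s$, the random variable $\sup_{\delta\le t\le T}\|\nabla u(t)\|_{H^s}$ is bounded in probability, uniformly over data with $\mathsf E$ bounded.
\end{theorem}

Throughout the section we fix an integer $s>d/2+4$.

\subsection{Local solutions and energy estimates}

We use the following special case of \cite[Theorem~3.3]{AV}. Let $V\subset\mathsf H\subset V^*$ be a Gelfand triple of Hilbert spaces. Let $A_0:\mathsf H\to\mathcal L(V,V^*)$, $B_0:\mathsf H\to\mathcal L(V,\mathsf H^K)$ and $B_1:\mathsf H\to\mathsf H^K$ be Lipschitz on bounded sets. Assume that, uniformly for $u$ in bounded subsets of $\mathsf H$,
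\begin{equation}\label{avc}
 \langle A_0(u)v,v\rangle-\tfrac12\|B_0(u)v\|_{\mathsf H^K}^2\ge c\|v\|_V^2-C\|v\|_{\mathsf H}^2,\qquad v\in V.
\end{equation}
Then, for each $\mathcal F_0$-measurable datum in $\mathsf H$, the equation $du+A_0(u)u\,dt=(B_0(u)u+B_1(u))\,d\beta$ has a unique maximal solution. Its lifetime $\zeta$ is positive, its paths lie in $C([0,\zeta);\mathsf H)\cap L^2_{\rm loc}([0,\zeta);V)$, and
\begin{equation}\label{blow}
 \P\Big(\zeta<\infty,\ \sup_{t<\zeta}\|u\|_{\mathsf H}^2+\int_0^\zeta\|u\|_V^2\,dt<\infty\Big)=0.
\end{equation}

\begin{lemma}
This result applies to \eqref{ito} with $V=H^{s+1}$, $\mathsf H=H^s$ and $V^*=H^{s-1}$.
\end{lemma}

\begin{proof}
Give $\mathsf H$ the norm $(\|v\|_{L^2}^2+\|\nabla^sv\|_{L^2}^2)^{1/2}$. Set $A_0(u)v=-A(\nabla u):D^2v$ and
\[
 B_{0,k}(u)v=\Delta^{-1}\dv(D^2v\,\xi_k),\qquad
 B_{1,k}(u)=\Delta^{-1}\dv\big(G(\nabla u)\nabla g_k\big)+\int g_kG(\nabla u)\,dx.
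\]
Then $B_{0,k}(u)u+B_{1,k}(u)=g_kG(\nabla u)$, since both sides have the same mean and the same Laplacian. The Lipschitz conditions hold because $H^{s-1}$ is an algebra on which composition with a smooth function is Lipschitz on bounded sets.

For \eqref{avc} we use $\|\nabla^s\Delta^{-1}\dv F\|_{L^2}\le\|\nabla^{s-1}F\|_{L^2}$ and the standard commutator bound
\[
 \|\nabla^{s-1}(\phi\psi)-\phi\nabla^{s-1}\psi\|_{L^2}\le C\|\phi\|_{H^{s-1}}\|\psi\|_{H^{s-2}}.
\]
After integration by parts, they give
\[
 \langle A_0(u)v,v\rangle-\tfrac12\|B_0(u)v\|^2_{\mathsf H^K}
 \ge\int(A-\tfrac12\xi_k\otimes\xi_k)\nabla\nabla^sv\cdot\nabla\nabla^sv\,dx-C\|v\|_{H^s}\|v\|_{H^{s+1}}.
\]
Now \eqref{parab} and Young's inequality prove \eqref{avc}.
\end{proof}

Let $(u,\zeta)$ be this maximal solution, and write $p=\nabla u$. Before $\zeta$, the solution is $C^4$ in space and \eqref{peq} holds at each point. We apply It\^o's formula to $\Phi_q(p)$ and integrate in space. The mixed terms in the quadratic variation vanish because $g_k\nabla g_k=0$. By Lemma~\ref{newton},
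\begin{equation}\label{energy}
\begin{gathered}
 d\int\Phi_q\,dx+\int\mathcal D_q\,dx\,dt
 =\frac12\int H\,D^2\Phi_q[\nabla g_k,\nabla g_k]\,dx\,dt+dM^q,\\
 dM^q=-\Big(\int(\alpha b+\gamma z)g_kG\,dx\Big)d\beta^k.
\end{gathered}
\end{equation}
By \eqref{ag}, the drift on the right is at most $Cq\int H^{q-1}dx$, both for $q=1$ and for $q\ge2$.

\begin{proposition}\label{en}
The bounds \eqref{area} and \eqref{dir} hold with time restricted to $[0,\zeta\wedge T)$.
\end{proposition}

\begin{proof}
For \eqref{dir}, apply Lemma~\ref{dom} to $e^{-Ct}\int\Phi_2$ and use \eqref{c2}. For $q=1$ the drift on the right of \eqref{energy} is bounded, so $\E\int_0^{\zeta\wedge T}\!\int\mathcal D_1\le C\mathsf E$. By \eqref{ag} and \eqref{c1},
\[
 d\langle M^1\rangle\le8\lambda\int H(\alpha b+\gamma z)^2dx\,dt\le C\int\mathcal D_1\,dx\,dt .
\]
Doob's inequality gives $\E\sup_{t<\zeta\wedge T}|M^1_t|^2\le C\mathsf E$. We integrate \eqref{energy} in time, take the supremum and square. Since $\Phi_1\asymp H$, \eqref{c1} yields \eqref{area}.
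\end{proof}

\subsection{A gradient bound at positive times}

\begin{proposition}\label{lip}
For $\delta,\theta\in(0,1)$,
\[
 \P\Big(\sup_{\delta\le t<\zeta\wedge T}\|p(t)\|_{L^\infty}>C\mathsf E\,\delta^{-d-1}\theta^{-d-2}\Big)\le2\theta .
\]
\end{proposition}

\begin{proof}
Put $q_n=1+\vartheta^n$ and $t_n=\delta(1-2^{-n})$ for $n\ge0$. Define
\[
 I_n=\int_{t_n}^{\zeta\wedge T}\!\!\int H^{q_n},\qquad
 J_n=\sup_{t_{n+1}\le t<\zeta\wedge T}\int H^{q_n}+\int_{t_{n+1}}^{\zeta\wedge T}\!\!\int\mathcal D_{q_n},
\]
with value zero on empty time intervals. Multiply $\int\Phi_{q_n}$ by the function of time that rises linearly from $0$ at $t_n$ to $1$ at $t_{n+1}$ and then stays equal to $1$. From \eqref{energy}, Lemma~\ref{dom} and Lemma~\ref{sob}, we get a constant $C_1\ge1$ such that
\[
 \P(J_n>x,\ I_n\le y)\le\frac{C_1^{n+1}y}{\delta x},\qquad I_{n+1}\le C_1^{n+1}J_n^\vartheta .
\]
Since $q_0=2$, Proposition~\ref{en} gives $\P(I_0>y_0)\le\theta$ for $y_0=C\mathsf E/\theta$. Define recursively
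\[
 x_n=\frac{(2C_1)^{n+1}y_n}{\delta\theta},\qquad y_{n+1}=C_1^{n+1}x_n^\vartheta .
\]
Outside an event of probability at most $\theta+\sum_n2^{-n-1}\theta=2\theta$, induction shows that $I_n\le y_n$ and $J_n\le x_n$ for all $n$. Moreover,
\[
 \vartheta^{-n-1}\log y_{n+1}\le\vartheta^{-n}\log y_n+\vartheta^{-n}\big(C(n+1)-\log(\delta\theta)\big).
\]
As $\sum_n\vartheta^{-n}=d+1$, it follows that $\limsup_nx_n^{1/q_n}\le Cy_0(\delta\theta)^{-d-1}$. Finally, $\|H(p(t))\|_{L^{q_n}}\le J_n^{1/q_n}$ for $\delta\le t<\zeta\wedge T$. Let $n\to\infty$.
\end{proof}

\subsection{Decay of the oscillation of the gradient}

Fix $\delta\in(0,1)$ and $L\ge1$, and set
\[
 \tau_L=\inf\{t\in[\delta,\zeta):\|p(t)\|_{L^\infty}>L\}\wedge\zeta\wedge T,\qquad \nu=(1+L^2)^{-1}.
\]
In the rest of this section, constants may depend on $L$ but not on $u_0$. The letter $r$ now denotes a length scale. Fix $i\in\{1,\dots,d\}$, $x_0\in\T$ and an integer $m$. For $t\ge\delta$, and with $\bx=(x,y)\in\R^{2d}$, define
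\[
 \mathcal E(t,r)=\one_{t<\tau_L}\int_{\R^{2d}}\big(p_i(t,x_0+rx)-p_i(t,x_0+ry)\big)_+^m\,e^{-|\bx|}\,d\bx .
\]
The next lemma is the main regularity estimate of the paper.

\begin{lemma}\label{step}
For every $\eta>0$ there is $m_0$, depending only on $\eta$, $L$, $d$ and the noise, such that for $m\ge m_0$, $0<r\le m^{-3}$ and $t\ge\delta$,
\[
 \E\big[\mathcal E(t+r^2,r/2)^{1/2}\big]\le\eta\,\E\big[(\mathcal E(t,r)+r^{m/2})^{1/2}\big].
\]
\end{lemma}

\begin{proof}
We work on $\{t<\tau_L\}$ and write $\E_0=\E[\,\cdot\,|\mathcal F_t]$. In this proof, spatial integrals without a domain are over $\R^{2d}$, and $\nabla$ refers to $\bx$. Constants are independent of $m$, $r$, $t$ and $x_0$.

\medskip\noindent\textit{Step 1. The doubled equation.}
Let $\tau'=(\tau_L-t)/r^2$. For $0\le t'<\tau'$, put
\[
 P(t',\bx)=\big(p(t+r^2t',x_0+rx),\ p(t+r^2t',x_0+ry)\big)\in\R^{2d}.
\]
Let $\mathbf a$ be the block diagonal matrix formed by the values of $a(p)$ at these two points. Let $\Xi_k\in\R^{2d}$ consist of the two values of $\xi_k$, and set $\mathbf A=\mathbf a+\frac12\Xi_k\otimes\Xi_k$.

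By \eqref{parab}, the diagonal blocks of $\mathbf A$ are the two values of $A(p)$. The other blocks do not contribute to $\mathbf A:D^2P_l$, because each component $P_l$ depends on only one of $x,y$. Furthermore $|\nabla\mathbf A|\le C(1+|\nabla P|)$. With the Brownian motion $\tilde\beta_{t'}=(\beta_{t+r^2t'}-\beta_t)/r$, equation \eqref{peq} therefore becomes
\begin{equation}\label{double}
 dP_l=\big[\dv(\mathbf A\nabla P_l)+\mathbf b\cdot\nabla P_l\big]dt'
 +\big[\Xi_k\cdot\nabla P_l+S_{k,l}\big]d\tilde\beta^k .
\end{equation}
The vector $\mathbf b$ is the same for all $l$. We have
\[
 |P|^2\le2L^2,\qquad\mathbf a\ge\nu I,\qquad|\Xi_k|\le C,\qquad|S_k|\le Cr,\qquad
 |\mathbf b|+2|\mathbf A|\le C_2(1+|\nabla P|).
\]

\medskip\noindent\textit{Step 2. Energy inequalities that are uniform in the exponent.}
Define the $\mathcal F_t$-measurable number $R$ by $R^m=\mathcal E(t,r)+r^{m/2}$, so that $R^2\ge r$. Set $\Theta=32C_2^2/\nu^2$, and fix an integer $j_0\ge\max(4,8\Theta L^2)$. For $j_0\le j\le m$, let
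\[
 Z=\frac{P_i-P_{d+i}}R,\qquad F=Z_+^j\,e^{\Theta|P|^2/2}.
\]
Then $Z_+^j\le F\le CZ_+^j$. As a function of $P$, $F$ is $C^2$, and it vanishes to second order on $\{Z\le0\}$. On $\{Z>0\}$, put $U=jD_PZ/Z$. Then $D_PF/F=U+\Theta P$, and for $v\in\R^{2d}$,
\[
 D_P^2F[v,v]=\frac{(D_PF\cdot v)^2}F-\frac Fj(U\cdot v)^2+\Theta F|v|^2,\qquad
 (U\cdot v)^2\le2\frac{(D_PF\cdot v)^2}{F^2}+4\Theta^2L^2|v|^2 .
\]
By the choice of $j_0$,
\begin{equation}\label{hess}
 \frac12\Big(\frac{(D_PF\cdot v)^2}F+\Theta F|v|^2\Big)\le D_P^2F[v,v]\le\frac{(D_PF\cdot v)^2}F+\Theta F|v|^2 .
\end{equation}
Write $\mathcal G=|\nabla F|^2/F+\Theta F|\nabla P|^2$, with $\mathcal G=0$ where $F=0$. The bound on $(U\cdot v)^2$ also shows that $|\nabla Z_+^{j/2}|^2\le C\mathcal G$.

By \eqref{double} and It\^o's formula, the drift of $F$ is
\[
 \dv(\mathbf A\nabla F)+\mathbf b\cdot\nabla F-\sum_{l,n}\partial_{P_l}\partial_{P_n}F\;\mathbf a\nabla P_l\cdot\nabla P_n
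 +D_P^2F[\Xi_k\cdot\nabla P,S_k]+\tfrac12D_P^2F[S_k,S_k].
\]
By \eqref{hess}, the third term, with its sign, is at most $-\frac\nu2\mathcal G$. By \eqref{hess} and Young's inequality, the last two terms together are at most
\[
 \tfrac\nu8\mathcal G+CD_P^2F[S_k,S_k]
 \le\tfrac\nu8\mathcal G+Cr^2\big(j^2R^{-2}Z_+^{j-2}+Z_+^j\big)
 \le\tfrac\nu8\mathcal G+C(F+m^{-1}).
\]
Here we used $j^2r^2R^{-2}\le m^2r\le m^{-1}$ and $Z_+^{j-2}\le1+Z_+^j$.

Let $\omega$ be either $\omega_1=e^{-|\bx|}$ or $\omega_2=e^{-2|\bx|}$, so that $|\nabla\omega|\le2\omega$. We multiply by $\omega$ and integrate by parts. The first two terms of the drift then contribute at most the integral against $\omega$ of
\[
 C_2(1+|\nabla P|)|\nabla F|\le\frac\nu8\frac{|\nabla F|^2}F+\frac{4C_2^2}\nu(1+|\nabla P|^2)F\le\frac\nu8\mathcal G+CF .
\]
Altogether, on $[0,\tau')$ and with a local martingale $M$,
\begin{equation}\label{powers}
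 d\int F\omega+c\int|\nabla Z_+^{j/2}|^2\omega\,dt'\le C\Big(\int F\omega+\frac1m\Big)dt'+dM .
\end{equation}
The constants do not depend on $j$.

From now on we set $Z=0$ for $t'\ge\tau'$. At $t'=0$ we have $\int Z_+^m\omega_1\le1$, and hence $\int Z_+^j\omega_1\le C$. Lemma~\ref{dom}, applied to $e^{-Ct'}(\int F\omega_1+1/m)$, gives
\begin{equation}\label{unif}
 \E_0\int_0^1\!\!\int\big(Z_+^j+|\nabla Z_+^{j/2}|^2\big)\omega_1\,d\bx\,dt'\le C,\qquad j_0\le j\le m .
\end{equation}

\medskip\noindent\textit{Step 3. A logarithmic estimate.}
For $y\in[0,1]$, let $\Psi(y)=\sum_{j=j_0}^my^j/j$. Then
\[
 \Psi'(y)^2\le2\sum_{j_0\le l\le j\le m}y^{j+l-2}\le2\sum_{j=j_0}^mj\,y^{j-2}.
\]
Thus $\psi=\Psi(Z_+\wedge1)$ satisfies $|\nabla\psi|^2\le8\sum_jj^{-1}|\nabla Z_+^{j/2}|^2$.

Let $\mathsf B\subset\R^{2d}$ be the ball of radius $\ell$ about the origin. Exchanging $x$ and $y$ preserves $\mathsf B$ and changes the sign of $Z$. So at every time, $\psi$ vanishes on at least half of $\mathsf B$. The Poincar\'e inequality and \eqref{unif} yield
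\[
 \E_0\int_0^1\!\!\int_{\mathsf B}\psi^2\le C_\ell\,\E_0\int_0^1\!\!\int_{\mathsf B}|\nabla\psi|^2\le C_\ell\log m .
\]
For $\theta\in(0,1)$, let $\mathcal S_{t'}=\{\bx\in\mathsf B:Z_+^m>\theta\}$. On this set $(Z_+\wedge1)^j\ge\theta$ for all $j\le m$, and so $\psi\ge\theta\log(m/j_0)$. Therefore
\begin{equation}\label{small}
 \E_0\int_0^1|\mathcal S_{t'}|\,dt'\le e_m:=\frac{C_\ell\log m}{\theta^2\log^2(m/j_0)},
\end{equation}
and $e_m\to0$ as $m\to\infty$.

\medskip\noindent\textit{Step 4. Passage to the next scale.}
Let $V(t')=\int Z_+^m\omega_2$. We split the integral over $\mathsf B\setminus\mathcal S_{t'}$, over $\R^{2d}\setminus\mathsf B$ and over $\mathcal S_{t'}$. On the last set we use H\"older's inequality and the Sobolev inequality in dimension $2d$. This gives
\[
 V(t')\le C\theta+e^{-\ell}\int Z_+^m\omega_1+C_\ell|\mathcal S_{t'}|^{1/d}\,\|Z_+^{m/2}\|_{H^1(\mathsf B)}^2 .
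\]
Take square roots and apply the Cauchy--Schwarz and Jensen inequalities. By \eqref{unif} and \eqref{small},
\[
 \E_0\int_0^1V(t')^{1/2}dt'\le C\theta^{1/2}+Ce^{-\ell/2}+C_\ell\,e_m^{1/(2d)}.
\]
Next use \eqref{powers} with $j=m$ and $\omega=\omega_2$. By Lemma~\ref{dom}, $\E[V(1)|\mathcal F_{t+r^2t'}]\le C(V(t')+1/m)$ for each $t'\in(0,1)$. Jensen's inequality and integration in $t'$ give
\[
 \E_0V(1)^{1/2}\le C\theta^{1/2}+Ce^{-\ell/2}+C_\ell\,e_m^{1/(2d)}+Cm^{-1/2}.
\]
Choose first $\theta$ and $\ell$, and then $m_0$, so that the right side is at most $2^{-d}\eta$ for $m\ge m_0$. A change of variables shows that $\mathcal E(t+r^2,r/2)=2^{2d}R^mV(1)$, which proves the lemma.
\end{proof}

Fix a smooth probability density supported in the unit ball, and let $p_r$ be the mollification of $p$ with this kernel at scale $r$. We call the numbers $2^{-n}$, $n\ge0$, dyadic.

\begin{proposition}\label{osc}
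For every $N\ge1$ there are $m$ and $C$, depending also on $N$ and $\delta$, such that for all $t\in[2\delta,T]$ and all dyadic $r$,
\[
 \E\big[\one_{t<\tau_L}\|p(t)-p_r(t)\|_{L^\infty}^{m/2}\big]\le Cr^N .
\]
\end{proposition}

\begin{proof}
Take $\eta=2^{-N-d-1}$, and choose $m\ge m_0$ with $2^{-m/4}\le\eta$. Put $J(t,r)=\E[\mathcal E(t,r)^{1/2}]+r^{m/4}$. By Lemma~\ref{step},
\[
 J(t+r^2,r/2)\le2^{-N-d}J(t,r),\qquad r\le m^{-3},\quad t\ge\delta .
\]
Fix a dyadic $r_0\le m^{-3}$ with $2r_0^2\le\delta$. Passing from scale $r_0$ to any smaller dyadic scale takes less than $2r_0^2$ units of time. Also $\mathcal E\le C(2L)^m$. Iteration thus gives $\E[\mathcal E(t,r)^{1/2}]\le Cr^{N+d}$ for $t\in[2\delta,T]$ and all dyadic $r$, uniformly in $i$ and $x_0$.

For $x\in x_0+[0,r]^d$, the $i$th component of $p_r(x)-p_{r/2}(x)$ is an average of differences $p_i(x')-p_i(y')$. The averaging density is at most $Cr^{-2d}$ and is supported where $x',y'\in x_0+[-r,2r]^d$. By Jensen's inequality and antisymmetry, on $\{t<\tau_L\}$ the $m$th power of the absolute value of this component is at most $C\mathcal E(t,r)$. Summing over $i$ and over the $r^{-d}$ cubes that tile $\T$, we get
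\[
 \E\big[\one_{t<\tau_L}\|p_r-p_{r/2}\|_{L^\infty}^{m/2}\big]\le Cr^N.
\]
Now sum over the scales $r,r/2,\dots$, using the triangle inequality in $L^{m/2}(\Omega)$ and the continuity of $p(t)$.
\end{proof}

\subsection{Higher derivatives and global existence}

\begin{proposition}\label{high}
There is $C$, depending also on $s$ and $\delta$, such that for all $x>0$,
\[
 \P\Big(\sup_{3\delta\le t<\tau_L}\|\nabla^{s-1}p\|_{L^2}^2+\int_{3\delta}^{\tau_L}\|\nabla^sp\|_{L^2}^2\,dt>x\Big)\le\frac Cx .
\]
\end{proposition}

\begin{proof}
We work on $[2\delta,\tau_L)$, and unmarked norms are those of $L^2(\T)$. Write the drift in \eqref{peq} as $\dv(A\nabla p_l)+Q_l$, where $Q_l$ is a quadratic form in $\nabla p$ with coefficients smooth in $p$. Apply It\^o's formula to $\|\nabla^{s-1}p\|^2$, and integrate by parts once in each of the two drift terms. By \eqref{parab},
\[
 d\|\nabla^{s-1}p\|^2+2\nu\|\nabla^sp\|^2dt\le C\big(\|\nabla^sp\|\,\|\mathcal R\|+\|\mathcal R\|^2\big)dt+dM .
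\]
Here $\mathcal R$ collects the terms
\[
 \nabla^{s-1}(A\nabla p_l)-A\nabla\nabla^{s-1}p_l,\qquad\nabla^{s-2}Q_l,\qquad
 \nabla^{s-1}\partial_l(g_kG(p))-\xi_k\cdot\nabla\nabla^{s-1}p_l .
\]
Each is bounded by a finite sum of products $C|\nabla^{j_1}p|\cdots|\nabla^{j_n}p|$, possibly empty, with $1\le j_1,\dots,j_n\le s-1$ and $j_1+\dots+j_n\le s$.

Let $\theta\in(0,1)$, and let $\varrho=\varrho(t)$ be the largest dyadic number with $\|p-p_\varrho\|_{L^\infty}\le\theta$. We apply the periodic Gagliardo--Nirenberg inequality
\[
 \|\nabla^jv\|_{L^{2s/j}}\le C\|v\|_{L^\infty}^{1-j/s}\|\nabla^sv\|^{j/s}
\]
to $v=p-p_\varrho$, and we use $\|\nabla^jp_\varrho\|_{L^\infty}\le C\varrho^{-j}$. For $1\le j\le s-1$ this yields
\[
 \|\nabla^jp\|_{L^{2s/j}}\le C\big(\theta^{1/s}\|\nabla^sp\|+\varrho^{-s}\big)^{j/s}.
\]
The bracket is at least one. By H\"older's inequality, $\|\mathcal R\|\le C(\theta^{1/s}\|\nabla^sp\|+\varrho^{-s})$, with $C$ independent of $\theta$. For a sufficiently small fixed $\theta$, we conclude that
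\[
 d\|\nabla^{s-1}p\|^2+\nu\|\nabla^sp\|^2dt\le C\varrho^{-2s}dt+dM .
\]

Proposition~\ref{osc} with $N=2s+1$ gives $\P(t<\tau_L,\ \varrho(t)<r)\le Cr^{2s+1}$ for dyadic $r$. Hence $\E[\one_{t<\tau_L}\varrho(t)^{-2s}]\le C$. Finally, interpolation with $|p|\le L$ and Young's inequality give
\[
 s(t-2\delta)^{s-1}\|\nabla^{s-1}p\|^2\le C\big((t-2\delta)^s\|\nabla^sp\|^2\big)^{1-1/s}
 \le\frac\nu2(t-2\delta)^s\|\nabla^sp\|^2+C .
\]
The claim follows from Lemma~\ref{dom} applied to $Y=(t-2\delta)^s\|\nabla^{s-1}p\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{smooth}]
By Proposition~\ref{lip}, $\P(\tau_L<\zeta\wedge T)\to0$ as $L\to\infty$, uniformly for bounded $\mathsf E$. Together with Proposition~\ref{high}, this shows that
\begin{equation}\label{tight}
 \sup_{3\delta\le t<\zeta\wedge T}\|\nabla u\|_{H^{s-1}}^2+\int_{3\delta}^{\zeta\wedge T}\|\nabla u\|_{H^s}^2\,dt
\end{equation}
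is almost surely finite, and bounded in probability with the same uniformity.

Consider the event $\{3\delta<\zeta\le T\}$. There the coefficients of \eqref{ito} are almost surely bounded on $[0,\zeta)$. So $\int u\,dx$ has bounded drift and finite quadratic variation, and it stays bounded as well. By \eqref{blow}, the event has probability zero. Since $\zeta>0$ and $\delta,T$ are arbitrary, $\zeta=\infty$ almost surely.

The solutions for different $s$ coincide by uniqueness. The stated bounds follow from Proposition~\ref{en} and \eqref{tight}.
\end{proof}

\section{Comparison and passage to rough initial data}\label{s:rough}

\subsection{The comparison principle}

\begin{proposition}\label{comp}
Let $u$ and $v$ be regular solutions driven by the same Brownian motion. Almost surely, $t\mapsto\max_{\T}(u-v)(t)$ is nonincreasing on $(0,T]$.
\end{proposition}

\begin{proof}
Put $U=u-v$ and $u_\theta=v+\theta U$. Then
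\[
 dU=(\bar A:D^2U+\bar b\cdot\nabla U)\,dt+\bar\xi_k\cdot\nabla U\,d\beta^k,
\]
where
\[
 \bar A=\int_0^1A(\nabla u_\theta)\,d\theta,\qquad
 \bar b_n=\int_0^1\partial_{p_n}A(\nabla u_\theta):D^2u_\theta\,d\theta,\qquad
 \bar\xi_k=g_k\int_0^1DG(\nabla u_\theta)\,d\theta .
\]
Fix $t_0>0$, and stop at the first time after $t_0$ when $\|u\|_{C^2}+\|v\|_{C^2}$ exceeds a level $L$. Until then, $\bar b$ and $\nabla\bar A$ are bounded. By Jensen's inequality,
\[
 \bar A-\tfrac12\bar\xi_k\otimes\bar\xi_k\ge\int_0^1a(\nabla u_\theta)\,d\theta\ge c_LI .
\]
Let $\psi=(U-\max U(t_0))_+$. It\^o's formula and integration by parts give
\[
 d\int\psi^4\le\Big(-12c_L\int\psi^2|\nabla U|^2+C_L\int\psi^3|\nabla U|\Big)dt+dM
 \le C_L\int\psi^4\,dt+dM .
\]
Since $\psi(t_0)=0$, Lemma~\ref{dom} applied to $e^{-C_Lt}\int\psi^4$ shows that $\psi$ vanishes up to the stopping time. Let $L\to\infty$, let $t_0$ range over the rationals, and use continuity.
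\end{proof}

\subsection{Limits of smooth solutions}

The solutions of Theorem~\ref{smooth} satisfy
\begin{equation}\label{holder}
 \E\|u\|^2_{C^{1/5}([0,T];L^2)}\le C\mathsf E .
\end{equation}
Indeed, $|A:D^2u|\le H|\kappa|+\lambda|D^2u|/H$, so \eqref{dir} bounds the drift in $L^2(\Omega\times(0,T)\times\T)$. For the noise, $\sum_k\|g_kG\|_{L^2}^2=8\lambda\mathcal A(u)$. By \eqref{area} and the Burkholder--Davis--Gundy inequality, the increment of the stochastic integral over $[t_1,t_2]$ has fourth moment in $L^2$ at most $C\mathsf E(t_2-t_1)^2$. Kolmogorov's criterion gives \eqref{holder}.

\begin{lemma}\label{limit}
Let $u^n$ be solutions from Theorem~\ref{smooth} with $u^n(0)\to u_0$ in $L^2(\Omega;H^1)$. Suppose that $u^n$ converges in probability in $L^2((0,T)\times\T)$. Then the limit has a version $u$ that is a regular solution with $u(0)=u_0$ and satisfies (i) and (ii) of Theorem~\ref{main}.
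\end{lemma}

\begin{proof}
For $0<\delta<T$ and any $v$,
\[
 \sup_{t\le T}\|v(t)\|_{L^2}\le\delta^{1/5}\|v\|_{C^{1/5}([0,T];L^2)}+\delta^{-1/2}\|v\|_{L^2((0,T)\times\T)}.
\]
So \eqref{holder} implies that $u^n$ is Cauchy in probability in $C([0,T];L^2)$. We interpolate with the bounds in Theorem~\ref{smooth}. The sequence is then Cauchy in probability in $C([\delta,T];H^s)$ for all $\delta>0$ and all $s$.

The limit $u$ is adapted, satisfies (ii), and has initial value $u_0$. The coefficients in \eqref{ito} converge uniformly on $[\delta,T]\times\T$ in probability, so $u$ is a regular solution. Fatou's lemma along an almost surely convergent subsequence gives \eqref{area}, \eqref{dir} and \eqref{holder} for $u$.

These bounds make the drift and the noise coefficients square integrable on $\Omega\times(0,T)\times\T$. We may therefore let $\delta\to0$ in the equation on $[\delta,t]$. Since $|\nabla(\nabla u/H)|\le|D^2u|/H$, they also give all the integrability required in Definition~\ref{d:energy}.
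\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Choose mollifications $\phi_n$ of $u_0$, at deterministic scales tending to zero, with $\E\|\phi_n-u_0\|_{H^1}^2\le4^{-n}$.

\medskip\noindent\textit{Step 1. Continuous data.}
Suppose that $u_0$ is almost surely continuous, and let $u^n$ be the smooth solution starting from $\phi_n$. By Proposition~\ref{comp}, almost surely,
\[
 \max_{[0,T]\times\T}|u^n-u^{n'}|\le\|\phi_n-\phi_{n'}\|_{L^\infty}\longrightarrow0\qquad\text{as }n,n'\to\infty.
\]
Hence $u^n$ converges uniformly to a continuous limit, and Lemma~\ref{limit} gives (i) and (ii). For any two regular solutions that are continuous on $[0,T]\times\T$, the monotonicity in Proposition~\ref{comp} extends to $t=0$. This proves the inequality in (iii), and hence uniqueness.

\medskip\noindent\textit{Step 2. General data.}
For $N>n$, define the smooth functions
\[
 \psi_j=\big((\phi_{j+1}-\phi_j)^2+4^{-j}\big)^{1/2},\qquad
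 u_0^{n,N}=\phi_n+\sum_{j=n}^{N-1}\psi_j .
\]
Since $|\nabla\psi_j|\le|\nabla(\phi_{j+1}-\phi_j)|$, we have $\|\psi_j\|_{L^2(\Omega;H^1)}\le C2^{-j}$. Consequently,
\[
 \sup_{N>n}\|u_0^{n,N}-u_0\|_{L^2(\Omega;H^1)}\le C2^{-n}.
\]
The data $u_0^{n,N}$ increase with $N$. They decrease with $n$, because $\phi_{n+1}\le\phi_n+\psi_n$.

By Proposition~\ref{comp}, the corresponding smooth solutions $u^{n,N}$ are ordered in the same way. By \eqref{holder}, they are bounded in $L^2(\Omega\times(0,T)\times\T)$. A monotone sequence that is bounded in $L^2$ converges in $L^2$. So the limits $u^n=\lim_Nu^{n,N}$ exist in this space, and they form a bounded decreasing sequence with a limit $u$. A diagonal sequence $u^{n,N(n)}$ converges to $u$ in the same space, and its initial values converge to $u_0$ in $L^2(\Omega;H^1)$. Lemma~\ref{limit} completes the proof.\qed

\begin{thebibliography}{99}

\bibitem{ASV} A.~Agresti, M.~Sauerbrey, and M.~Veraar. A stochastic flow approach to De Giorgi--Nash--Moser estimates for SPDEs with smooth transport noise. arXiv:2511.12692, 2025.

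\bibitem{AV} A.~Agresti and M.~Veraar. The critical variational setting for stochastic evolution equations. \emph{Probab. Theory Related Fields} 188, 2024. arXiv:2206.00230.

\bibitem{DHR} N.~Dabrock, M.~Hofmanov\'a, and M.~R\"oger. Existence of martingale solutions and large-time behavior for a stochastic mean curvature flow of graphs. \emph{Probab. Theory Related Fields} 179, 2021.

\bibitem{DG1} K.~Dareiotis and M.~Gerencs\'er. On the boundedness of solutions of SPDEs. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 3, 2015.

\bibitem{DG2} K.~Dareiotis and M.~Gerencs\'er. Local $L_\infty$-estimates, weak Harnack inequality, and stochastic continuity of solutions of SPDEs. \emph{J. Differential Equations} 262, 2017.

\bibitem{DGe} K.~Dareiotis and B.~Gess. Nonlinear diffusion equations with nonlinear gradient noise. \emph{Electron. J. Probab.} 25, 2020.

\bibitem{FG} B.~Fehrman and B.~Gess. Well-posedness of the Dean--Kawasaki and the nonlinear Dawson--Watanabe equation with correlated noise. \emph{Arch. Ration. Mech. Anal.} 248, 2024.

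\bibitem{HRR} M.~Hofmanov\'a, M.~R\"oger, and M.~von Renesse. Weak solutions for a stochastic mean curvature flow of two-dimensional graphs. \emph{Probab. Theory Related Fields} 168, 2017.

\bibitem{HWW} E.~P. Hsu, Y.~Wang, and Z.~Wang. Stochastic De Giorgi iteration and regularity of stochastic partial differential equations. \emph{Ann. Probab.} 45, 2017.

\bibitem{KK} M.~A. Katsoulakis and A.~T. Kho. Stochastic curvature flows: asymptotic derivation, level set formulation and numerical experiments. \emph{Interfaces Free Bound.} 3, 2001.

\bibitem{KO} K.~Kawasaki and T.~Ohta. Kinetic drumhead model of interface.~I. \emph{Progr. Theoret. Phys.} 67, 1982.

\bibitem{Kr} S.~N. Kruzhkov. Nonlinear parabolic equations with two independent variables. \emph{Trudy Moskov. Mat. Obshch.} 16, 1967.

\bibitem{LSU} O.~A. Ladyzhenskaya, V.~A. Solonnikov, and N.~N. Ural'tseva. \emph{Linear and Quasi-linear Equations of Parabolic Type}. Amer. Math. Soc., 1968.

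\bibitem{LU} O.~A. Ladyzhenskaya and N.~N. Ural'tseva. Local estimates for gradients of solutions of non-uniformly elliptic and parabolic equations. \emph{Comm. Pure Appl. Math.} 23, 1970.

\bibitem{Le} E.~Lenglart. Relation de domination entre deux processus. \emph{Ann. Inst. H. Poincar\'e Sect. B} 13, 1977.

\bibitem{MS} J.~H. Michael and L.~M. Simon. Sobolev and mean-value inequalities on generalized submanifolds of $\R^n$. \emph{Comm. Pure Appl. Math.} 26, 1973.

\bibitem{Mo} J.~Moser. A Harnack inequality for parabolic differential equations. \emph{Comm. Pure Appl. Math.} 17, 1964.

\bibitem{WZ} Z.~Wu and A.~Zhang. Mean curvature flow with thermal fluctuations in dimensions two and higher. arXiv:2611.13703, 2026.

\bibitem{XZ} W.~Xu and S.~Zhou. Generalised stochastic curvature flow in $d\ge2$, and sharp interface limit for the stochastic Allen--Cahn equation with nonlinear diffusion. arXiv:2608.11695, 2026.

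\end{thebibliography}
\end{document}
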